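\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\fT{\mathfrak{T}}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\III{\mathrm{III}}
\def\IV{\mathrm{IV}}
\def\SL{\operatorname{SL}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Totally positive $\SL_k$-tilings]{All totally positive $\SL_k$-tilings come from tight friezes on the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Disc with accumulation points, fountain, frieze, Ptolemy relation, T-system, tiling, total positivity, triangulation}
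\subjclass[2020]{05E16, 13F60, 15B48}

\begin{abstract}
A totally positive $\SL_k$-tiling is a bi-infinite integer matrix whose adjacent minors of size $k$ equal $1$ and whose smaller adjacent minors are positive. Bessenrodt, Holm, and J\o rgensen related the case $k=2$ to triangulations of the disc with accumulation points.

\medskip\noindent
For every $k$, we show that these tilings are precisely the matrices arising from tight friezes on the disc with two, three, or four accumulation points. The disc is determined by the tiling, through the convergence of two explicit series. We also parametrise the tilings by an initial block and an unconstrained sequence of positive integers.

\medskip\noindent
For $k=2$, tight friezes are triangulations in which an accumulation point may be a fountain, and we obtain a bijection between tilings and reduced triangulations. We determine exactly which tilings need fountains. Some do, so the earlier theorem requires a correction.
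\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix $k\geqslant 2$. For a matrix $t$, let $T_j(b,v)$ be the adjacent $j\times j$-minor with top left entry $t(b,v)$, and put $T_0=1$. A {\em totally positive $\SL_k$-tiling} is a map $t:\BZ\times\BZ\to\BZ$ such that
\begin{equation}\label{equ:tiling}
 T_j(b,v)>0\ \mbox{ for } 0<j<k,\qquad T_k(b,v)=1
\end{equation}
for all $b,v$. We usually just say {\em $\SL_k$-tiling}. The minors satisfy the Desnanot--Jacobi identity
\begin{multline}\label{equ:DJ}
 T_j(b,v)T_j(b+1,v+1)\\
 =T_j(b,v+1)T_j(b+1,v)+T_{j+1}(b,v)T_{j-1}(b+1,v+1),
\end{multline}
so such a tiling amounts to a solution in positive integers of the T-system of type $A_{k-1}$.

For $k=2$ these are the tilings by positive integers of Assem, Reutenauer, and Smith \cite{ARS}. The main theorem of Bessenrodt, Holm, and J\o rgensen \cite[thm.\ A]{BHJ} states that each of them is obtained by Conway--Coxeter counting on a good triangulation of a disc with at most four accumulation points. We extend that theorem to every $k$, determine the disc from the tiling, and turn the case $k=2$, after a necessary correction, into a bijection.

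{\bf Earlier work. }
The theorem of \cite{BHJ} followed a bijection for tilings with enough entries equal to $1$, due to Holm and J\o rgensen \cite{HJ}. Short \cite{Sh} then classified tame $\SL_2$-tilings by pairs of paths in the Farey graph, and positive ones by pairs of clockwise paths. Karpenkov, Short, van Son, and Zabolotskii \cite{KSSZ} extended this to matrices whose adjacent $2\times2$-minors equal a fixed integer. All these results concern matrices of rank two.

In higher rank, tame tilings were parametrised by Bergeron and Reutenauer \cite{BR} and described through pairs of paths in $\BZ^k$ by Peterson and Serhiyenko \cite{PS}. These classifications impose no positivity. The positivity results of \cite{PS} concern finite friezes of small size, and its authors note that it is unclear what should replace Short's clockwise paths. Cuntz \cite[thm.\ 7.1]{Cu} proved that a finite sequence of primitive vectors with positive maximal minors extends to a finite $\SL_k$-frieze. A version of his result is one of our tools.

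{\bf Primer on friezes on the disc. }
As in \cite{BHJ}, the boundary of the disc $D_n$, where $n\in\{2,3,4\}$, is divided by $n$ accumulation points into intervals, each carrying vertices indexed by $\BZ$. In anticlockwise order the intervals are called $\I,\II,\III,\IV$. Either or both of $\II$ and $\IV$ may be absent.

An {\em $\SL_k$-frieze $F$ on $D_n$} attaches a vector in $\BZ^k$ to each vertex. Any $k$ of the vectors, taken in order, must have positive determinant, and any $k$ consecutive ones must have determinant $1$. If $\gamma_b$ and $\delta_v$ are the vectors at $b^{\I}$ and $v^{\III}$, then the matrix {\em arising from $F$} is
\begin{equation}\label{equ:Phi}
 \Phi(F)(b,v)=\det(\gamma_b,\delta_v,\ldots,\delta_{v+k-2}).
\end{equation}
An accumulation point is {\em tight} if the real vectors which could be placed there without violating positivity all lie in a hyperplane. The frieze is {\em tight} if all its accumulation points are. For $k=2$ we shall see that the tight friezes are exactly those produced by Conway--Coxeter counting on a triangulation.

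{\bf The main result. }
For an $\SL_k$-tiling $t$, put
\begin{gather*}
 Y_j(b,v)=\frac{T_{j+1}(b,v)\,T_{j-1}(b+1,v+1)}{T_j(b,v+1)\,T_j(b+1,v)},\\
 \Sigma_{\II}(t)=\sum_{j=1}^{k-1}\ \sum_{b\geqslant0,\ v<0}Y_j(b,v),
 \qquad
 \Sigma_{\IV}(t)=\sum_{j=1}^{k-1}\ \sum_{b<0,\ v\geqslant0}Y_j(b,v).
\end{gather*}
When $k=2$ the terms are simply $1/\big(t(b,v+1)t(b+1,v)\big)$.

{\bf Theorem A. }
{\em Let $k\geqslant2$. A matrix $t$ is a totally positive $\SL_k$-tiling if and only if it arises from a tight $\SL_k$-frieze on the disc with two, three, or four accumulation points.

For every such frieze, interval $\II$ is present if and only if $\Sigma_{\II}(t)<\infty$, and interval $\IV$ is present if and only if $\Sigma_{\IV}(t)<\infty$.}

The tilings in the theorem can also be listed without repetition. They correspond bijectively to pairs consisting of an initial $k\times k$-block and an arbitrary sequence in $\BZ_{>0}^{k-1}$; see Theorem \ref{thm:digits}.

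{\bf Fountains and the case $k=2$. }
Consider the $\SL_2$-tiling
\begin{equation}\label{equ:example}
 t(b,v)=2+|b|+|v|+\max(bv,0).
\end{equation}
It arises from no good triangulation, as we check in Example \ref{exa:fountain}. Hence \cite[thm.\ A]{BHJ} does not hold exactly as stated. (Here and below we refer to the arXiv version of \cite{BHJ}.) The remedy is to let arcs end at an accumulation point, which then becomes a {\em fountain}. This leads to the {\em complete triangulations} of Definition \ref{def:complete}. We call one {\em reduced} if no arc has both ends in $\II$ or both ends in $\IV$.

{\bf Theorem B. }
{\em Conway--Coxeter counting is a bijection from the reduced complete triangulations of $D_2$, $D_3$, and $D_4$, up to shifting the numbering of intervals $\II$ and $\IV$, to the $\SL_2$-tilings.

An $\SL_2$-tiling $t$ arises from a good triangulation if and only if the four numbers
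\begin{equation}\label{equ:limits}
 \lim_{b\to\pm\infty}\frac{t(b,1)}{t(b,0)},\qquad
 \lim_{v\to\pm\infty}\frac{t(1,v)}{t(0,v)}
\end{equation}
are irrational.}

Theorem B is a combinatorial counterpart of the classification in \cite{Sh}, and its proof uses the same Farey geometry in the language of vectors. An analogous bijection for infinite friezes is due to Smith \cite{Sm}. Arcs ending at accumulation points occur, for instance, in \cite{CF}.

{\bf On the proof of Theorem A. }
The construction in \cite{BHJ} is organised by the entries equal to $1$. We work with convex cones instead. First we show that a tiling is the same as a frieze on $D_2$, not necessarily tight. This supplies a replacement for clockwise paths in the totally positive setting.

The vectors which can be placed at an accumulation point form an intersection of simplicial cones. We prove that it has interior precisely when the flags approaching from the two sides stay uniformly transverse. A telescoping product converts this condition into the convergence of $\Sigma_{\II}$ or $\Sigma_{\IV}$.

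When the series converges, we build a new interval by running through all bases of $\BZ^k$ and incorporating each one that still fits. This makes both ends of the interval tight.

{\bf Link to Grassmannian cluster algebras. }
A standard higher analogue of a triangulation is a maximal weakly separated collection of $k$-sets; see \cite{Sc}. One might hope to choose the frieze in Theorem A so that it has value $1$ on such a collection. Proposition \ref{pro:hexagon} shows that this is impossible already for $k=3$. This is why Theorem A is stated in terms of friezes.

{\bf Structure of the paper. }
Section \ref{sec:def} contains definitions and Section \ref{sec:gap} shows how to insert finitely many vectors. Section \ref{sec:paths} identifies tilings with friezes on $D_2$, and Section \ref{sec:digits} parametrises them. Section \ref{sec:tight} characterises tightness. Theorem A is proved in Section \ref{sec:fill} and Theorem B in Section \ref{sec:two}. Section \ref{sec:three} gives the example for $k=3$.

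\section{Configurations, friezes, and other basic definitions}
\label{sec:def}

\begin{Definition}[Configurations]
Let $V$ be a linearly ordered set of at least $k$ {\em vertices}, and let $(x_\mu)_{\mu\in V}$ be vectors in $\BR^k$. For $S=\{\mu_1<\cdots<\mu_k\}$ write $[S]=\det(x_{\mu_1},\ldots,x_{\mu_k})$. The family is a {\em configuration} if every $[S]$ is positive.

A {\em string} is a finite sequence of vectors. A sequence can be {\em inserted} at a given place of a configuration if the enlarged family is again a configuration.
\end{Definition}

For any family of vectors, any $(k-2)$-set $S$, and $a<b<c<d$ outside $S$, we have the three-term Pl\"ucker, or {\em Ptolemy}, relation
\begin{equation}\label{equ:Ptolemy}
 [Sac][Sbd]=[Sab][Scd]+[Sad][Sbc].
\end{equation}

\begin{Remark}\label{rmk:cut}
Moving an initial segment of $V$ to the end and multiplying its vectors by $(-1)^{k-1}$ changes no $[S]$. So we regard $V$ as cyclically ordered and cut it wherever convenient.

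Reversing the order multiplies each $[S]$ by $(-1)^{k(k-1)/2}$, which can be undone by an element of $\operatorname{GL}_k(\BZ)$. So statements about insertion have valid mirror images.
\end{Remark}

\begin{Definition}[Paths and friezes]
A {\em path} is a finite or infinite sequence of at least $k$ vectors in $\BZ^k$ in which any $k$ consecutive terms have determinant $1$. A {\em frame} is a path of length $k$.

An {\em $\SL_k$-frieze on $D_n$} is a configuration on the vertices of $D_n$ which restricts to a path on each interval. Friezes are taken up to the action of $\SL_k(\BZ)$, so by Cramer's rule a frieze is determined by the positive integers $[S]$.
\end{Definition}

\begin{Definition}[Tightness]
Given a configuration on $D_n$ and an accumulation point $\xi$, let $K(\xi)$ be the set of vectors in $\BR^k$ which can individually be inserted at $\xi$. We call $\xi$ {\em tight} if $K(\xi)$ lies in a hyperplane. Since $K(\xi)$ is a convex cone, this means that it has empty interior.
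\end{Definition}

\section{Inserting vectors at a gap}
\label{sec:gap}

\begin{Setup}
Let $u_k,\ldots,u_1,w_1,\ldots,w_k$ be the vectors at $2k$ consecutive vertices of a configuration. The place between $u_1$ and $w_1$ is called a {\em gap}. Define linear forms
\[
 f_i(y)=\det(u_{i-1},\ldots,u_1,y,w_1,\ldots,w_{k-i}),\qquad 1\leqslant i\leqslant k.
\]
They satisfy
\begin{equation}\label{equ:triangular}
\begin{aligned}
 f_i(u_j)&=0\quad\mbox{for } j<i,\\
 f_i(u_i)&=\pm\det(u_i,\ldots,u_1,w_1,\ldots,w_{k-i})\neq0.
\end{aligned}
\end{equation}
Thus they are linearly independent, and adding a multiple of $u_i$ to $y$ changes $f_i(y)$ but not $f_{i+1}(y),\ldots,f_k(y)$.
\end{Setup}

The next lemma is a standard positivity test of Fekete type; compare the proof of \cite[thm.\ 7.1]{Cu}.

\begin{Lemma}\label{lem:test}
A vector $y$ can be inserted at the gap if and only if $f_i(y)>0$ for all $i$.
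\end{Lemma}

\begin{proof}
Necessity is clear. For sufficiency we may assume that $V$ is finite, and cut so that the new vertex $\omega$ comes last. Let $S\subseteq V$ have $k-1$ elements and complement $C$. We show $[S\omega]>0$ by induction on the number of vertices between $a=\min C$ and $c=\max C$.

If $C$ consists of consecutive vertices, then $[S\omega]$ is one of the $f_i(y)$. Otherwise pick $b\in S$ with $a<b<c$, and put $S'=S\setminus\{b\}$. Then
\[
 [S'ac][S\omega]=[S'ab][S'c\,\omega]+[S'a\,\omega][S'bc].
\]
The minors without $\omega$ are positive by assumption. Those on the right containing $\omega$ are positive by induction.
\end{proof}

\begin{Remark}\label{rmk:strings}
Applying the lemma repeatedly, a string $y_1,\ldots,y_N$ can be inserted at the gap if and only if
\begin{equation}\label{equ:string}
 \det\big(\mbox{last $i$ terms of }(u_k,\ldots,u_1,y_1,\ldots,y_s),\ w_1,\ldots,w_{k-i}\big)>0
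\end{equation}
for $1\leqslant s\leqslant N$ and $1\leqslant i\leqslant k$. In particular, this is an open condition on the string.
\end{Remark}

\begin{Lemma}\label{lem:insert}
The following can be inserted at a gap.
\begin{enumerate}
\item Some string of any prescribed length.
\item Some frame.
\item If $u_k,\ldots,u_1$ is a frame, some $y\in\BZ^k$ with $f_k(y)=1$ and $0<f_i(y)\leqslant|f_i(u_i)|$ for $i<k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The $f_i$ are independent, so one vector can be inserted. Repeat.

(ii) Suppose that $0\leqslant m<k$ vectors have been inserted and form part of a basis of $\BZ^k$. For the gap following them, they are $u_m,\ldots,u_1$. The forms $f_{m+1},\ldots,f_k$ induce independent forms on $\BR^k/\langle u_1,\ldots,u_m\rangle$. The open cone where they are positive contains a primitive vector of the lattice $\BZ^k/\langle u_1,\ldots,u_m\rangle$. Lift it to $y\in\BZ^k$, and add integer multiples of $u_m,\ldots,u_1$ in turn to make $f_m(y),\ldots,f_1(y)$ positive. Insert $y$. After $k$ steps we have a basis of $\BZ^k$ with positive determinant.

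(iii) Start with $y=(-1)^{k-1}u_k$, and add suitable integer multiples of $u_{k-1},\ldots,u_1$ in turn.
\end{proof}

The following is a relative form of \cite[thm.\ 7.1]{Cu}, and the idea of lowering the minors across a gap by successive insertions is found there. We include a proof because we need all new vectors to lie in one prescribed gap.

\begin{Lemma}\label{lem:join}
If $u_k,\ldots,u_1$ and $w_1,\ldots,w_k$ are frames, then a string can be inserted at the gap which joins them into a path.
\end{Lemma}

\begin{proof}
Put $(z_1,\ldots,z_k)=(u_k,\ldots,u_1)$, and continue this path by inserting $z_{k+1},z_{k+2},\ldots$ according to Lemma \ref{lem:insert}(iii). For $0\leqslant j<k$, the positive integers
\[
 d_j(m)=\det(z_{m-k+j+1},\ldots,z_m,w_1,\ldots,w_j)
\]
satisfy $d_j(m+1)\leqslant d_j(m)$. So they have a constant value $e_j$ for large $m$. It suffices to show that every $e_j$ is $1$, since we can then stop at a large $m$.

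We have $e_0=1$. Suppose $e_{j-1}=1$, and put $r=k-j+1$. On the lattice $\Lambda=\BZ^k/\langle w_1,\ldots,w_{j-1}\rangle$ of rank $r$, consider the integral forms
\[
 \varphi_m(y)=\det(z_{m-r+2},\ldots,z_m,w_1,\ldots,w_{j-1},y).
\]
For large $m$, the matrix $\big(\varphi_{m+s}(z_{m+1+s'})\big)_{0\leqslant s,s'<r}$ vanishes for $s'<s$ and has diagonal entries $\pm e_{j-1}=\pm1$. Hence $(\varphi_m,\ldots,\varphi_{m+r-1}):\Lambda\to\BZ^r$ is surjective, and therefore an isomorphism. It sends the class of $w_j$, which is primitive, to $(e_j,\ldots,e_j)$. So $e_j=1$.
\end{proof}

\section{$\SL_k$-tilings and friezes on $D_2$}
\label{sec:paths}

The first two lemmas are known; see \cite[lem.\ 2]{BR} and \cite[prop.\ 3.5]{BFGST}. We give the short proofs in our conventions.

\begin{Lemma}\label{lem:rows}
Let $t$ be an integer matrix, finite or infinite, with at least $k$ columns and satisfying \eqref{equ:tiling}. If $U_k,\ldots,U_1,U_0$ are consecutive rows, then
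\[
 U_0=(-1)^{k-1}U_k+a_{k-1}U_{k-1}+\cdots+a_1U_1\quad\mbox{with } a_i\in\BZ.
\]
\end{Lemma}

\begin{proof}
Equation \eqref{equ:DJ} with $j=k$ gives $T_{k+1}=0$. So within these rows, any $k$ consecutive columns are independent and any $k+1$ consecutive columns are dependent. Hence $k$ consecutive columns span all the others. On those $k$ columns, the relation holds by Cramer's rule and $T_k=1$.
\end{proof}

\begin{Lemma}\label{lem:minors}
If $\gamma,\delta$ are bi-infinite paths and $t$ is given by \eqref{equ:Phi}, then
\[
 T_j(b,v)=\det(\gamma_b,\ldots,\gamma_{b+j-1},\delta_{v+j-1},\ldots,\delta_{v+k-2})
\]
for $1\leqslant j\leqslant k$. In particular, $\Phi(F)$ is an $\SL_k$-tiling for every frieze $F$.
\end{Lemma}

\begin{proof}
Both sides are alternating multilinear functions of $\gamma_b,\ldots,\gamma_{b+j-1}$ which factor through the $j$-dimensional space $\BR^k/\langle\delta_{v+j-1},\ldots,\delta_{v+k-2}\rangle$. Evaluate them on its basis $\delta_{v-1},\ldots,\delta_{v+j-2}$. The right side gives $1$, and the left side gives the determinant of a unitriangular matrix.
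\end{proof}

\begin{Proposition}\label{pro:D2}
The map $\Phi$ is a bijection from the $\SL_k$-friezes on $D_2$ to the $\SL_k$-tilings.
\end{Proposition}

\begin{proof}
Let $t$ be a tiling. We first find the paths, as in \cite[thm.\ 1.1]{PS}. By Lemma \ref{lem:rows}, row $b$ has a coordinate vector $\gamma_b\in\BZ^k$ with respect to rows $0,\ldots,k-1$. Thus $t(b,v)=\ell_v(\gamma_b)$ for integral linear forms $\ell_v$. Since $T_k=1$, any $k$ consecutive $\ell_v$ have determinant $1$, and $\gamma$ is a path. Define $\delta_v\in\BZ^k$ by
\[
 \ell_{v-k+2}(\delta_v)=\cdots=\ell_v(\delta_v)=0,\qquad \ell_{v+1}(\delta_v)=1.
\]
The matrix $\big(\ell_{v+1+s}(\delta_{v+r})\big)_{0\leqslant r,s<k}$ is unitriangular, so $\delta$ is a path. The forms $\ell_v$ and $\det(-,\delta_v,\ldots,\delta_{v+k-2})$ agree on the basis $\delta_{v-1},\ldots,\delta_{v+k-2}$, so \eqref{equ:Phi} gives $t$. All these choices are forced once $\gamma_0,\ldots,\gamma_{k-1}$ is the standard basis, which proves injectivity.

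It remains to show $[A\cup B]>0$ when $A$ lies in interval $\I$ and $B$ in interval $\III$. Call a possibly empty set of consecutive vertices {\em solid}. If $A$ and $B$ are solid, use Lemma \ref{lem:minors}, or that $\delta$ is a path.

Next let $A$ be solid and $B$ arbitrary. We use induction on $|B|$, and for fixed $|B|$ on $\max B-\min B$. If $B$ is not solid, put $v=\min B$ and $v''=\max B$, and pick $v'\notin B$ between them. Pick $b\notin A$ in $\I$ such that $A\cup\{b\}$ is solid. With $S=(A\cup B)\setminus\{v,v''\}$ we have
\[
 [Sbv'][A\cup B]=[Sbv][Sv'v'']+[Sbv''][Svv'],
\]
and the five other minors are positive by induction.

Finally let both sets be arbitrary, and use induction on $|A|$ and then on $\max A-\min A$. If $A$ is not solid, put $a=\min A$ and $a''=\max A$, pick $a'\notin A$ between them, and pick any $w\notin B$ in $\III$. With $S=(A\cup B)\setminus\{a,a''\}$ we have
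\[
 [A\cup B][Sa'w]=[Saa'][Sa''w]+[Saw][Sa'a''],
\]
and again the five other minors are positive by induction.
\end{proof}

\section{A parametrisation of the $\SL_k$-tilings}
\label{sec:digits}

\begin{Definition}[Digits]
Fix rectangles $R_0\subset R_1\subset\cdots$ with union $\BZ\times\BZ$, where $R_0$ is a $k\times k$-square and each step adds one row or column. The {\em corner} of step $s$ is the southwest one if a bottom row or left column is added, and the northeast one otherwise.

For a tiling $t$, let $c_j$ and $c_j'$ be the adjacent $j\times j$-minors in that corner of $R_{s-1}$ and $R_s$. The {\em $s$th digit} of $t$ is
\[
 \big(\lceil c_1'/c_1\rceil,\ldots,\lceil c_{k-1}'/c_{k-1}\rceil\big)\in\BZ_{>0}^{k-1}.
\]
\end{Definition}

The following is a totally positive counterpart of \cite[prop.\ 3]{BR}.

\begin{Theorem}\label{thm:digits}
Let $M\in\SL_k(\BZ)$ have positive adjacent minors. Every sequence in $\BZ_{>0}^{k-1}$ is the digit sequence of exactly one $\SL_k$-tiling which restricts to $M$ on $R_0$.
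\end{Theorem}

\begin{proof}
We must show that an integer matrix on $R_{s-1}$ satisfying \eqref{equ:tiling} has exactly one such extension to $R_s$ with a given digit. Transposition and rotation by a half turn preserve adjacent minors, so we may assume that a bottom row $U_0$ is added.

It must have the form in Lemma \ref{lem:rows}, and each row of that form makes the new minors $T_k$ equal to $1$. The minor $c_j'$ is independent of $a_1,\ldots,a_{j-1}$, and is an affine function of $a_j$ with slope $\pm c_j$. So the digit determines $a_{k-1},\ldots,a_1$ successively and uniquely. Every digit is attained, and then all $c_j'$ are positive.

The remaining adjacent minors meeting the new row are positive by induction from left to right. Indeed, let $T_j(b+1,v+1)$ be one of them, with $j<k$. The other minors in \eqref{equ:DJ} either avoid the new row or start in column $v$.
\end{proof}

\section{Tight accumulation points}
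\label{sec:tight}

\begin{Setup}
Let $\xi$ be an accumulation point of a configuration on $D_n$. Let $(p_i)_{i\in\BZ}$ and $(q_i)_{i\in\BZ}$ be the vectors on the intervals before and after $\xi$, and cut the circle at the beginning of the former. For $m\geqslant0$ and $0<j<k$, put
\[
 \sigma_j(m)=\frac{\det(p_{m-j+1},\ldots,p_m,q_{-m},\ldots,q_{-m+k-j-1})}
 {\|p_{m-j+1}\wedge\cdots\wedge p_m\|\;\|q_{-m}\wedge\cdots\wedge q_{-m+k-j-1}\|},
\]
using Euclidean norms.
\end{Setup}

\begin{Proposition}\label{pro:tight}
The following are equivalent.
\begin{enumerate}
\item The point $\xi$ is not tight.
\item $\inf_m\sigma_j(m)>0$ for $0<j<k$.
\item Strings of every length can be inserted at $\xi$.
\end{enumerate}
In particular, tightness depends only on the two intervals adjacent to $\xi$.
\end{Proposition}

\begin{proof}
Deleting $p_i$ and $q_{-i}$ for all $i>m$ leaves a gap between $p_m$ and $q_{-m}$, which we call gap $m$. A string can be inserted at $\xi$ if and only if it can be inserted at gap $m$ for infinitely many $m$. By Lemma \ref{lem:test}, the vectors which can be inserted at gap $m$ form an open simplicial cone $K_m$. We have $K_0\supseteq K_1\supseteq\cdots$, with intersection $K(\xi)$.

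(i)$\Rightarrow$(ii): Choose a ball $U\subseteq K(\xi)$, a linear form $h$ with $h(y)\geqslant\|y\|$ on the closure of $K_0$, and a constant $c$ with $h\leqslant c$ on $U$. Given $m$, let $r_1,\ldots,r_k$ be the unit vectors on the edges of $K_m$, numbered so that $f_i(r_{i'})=0$ for $i\neq i'$.

Each $y\in U$ is $\sum\lambda_ir_i$ with $\lambda_i>0$ and $\sum\lambda_i\leqslant h(y)\leqslant c$. Hence
\[
 \operatorname{vol}(U)\leqslant \frac{c^k}{k!}\,|\det(r_1,\ldots,r_k)|.
\]
The common kernel of $f_{j+1},\ldots,f_k$ is spanned by $r_1,\ldots,r_j$, and also by $p_{m-j+1},\ldots,p_m$. The common kernel of $f_1,\ldots,f_j$ is spanned by $r_{j+1},\ldots,r_k$, and also by $q_{-m},\ldots,q_{-m+k-j-1}$. Therefore
\[
 |\det(r_1,\ldots,r_k)|=\|r_1\wedge\cdots\wedge r_j\|\,\|r_{j+1}\wedge\cdots\wedge r_k\|\,\sigma_j(m)\leqslant\sigma_j(m).
\]
The two estimates give a positive lower bound independent of $m$.

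(ii)$\Rightarrow$(iii): At gap $m$, apply Gram--Schmidt orthonormalisation to $u_1,\ldots,u_k$ and, separately, to $w_1,\ldots,w_k$. This multiplies each $u_i\wedge\cdots\wedge u_1$ and each $w_1\wedge\cdots\wedge w_i$ by a positive scalar, so it does not affect the conditions \eqref{equ:string}.

Along a subsequence of the $m$, both orthonormal bases converge. By (ii), their limits satisfy $\det(u_i,\ldots,u_1,w_1,\ldots,w_{k-i})>0$ for $i<k$, and for $i=k$ this determinant is $1$. For the limit bases, \eqref{equ:string} can be solved for $y_1,\ldots,y_N$ in turn. Indeed, the determinants for $s-1$ are non-zero, so the $k$ linear forms in $y_s$ are independent as in \eqref{equ:triangular}.

These are finitely many strict inequalities. The same string therefore satisfies them at gap $m$ for all large $m$ in the subsequence.

(iii)$\Rightarrow$(i): The terms of an inserted string of length $k$ are independent elements of $K(\xi)$.
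\end{proof}

\begin{Proposition}\label{pro:series}
Let $F$ be a frieze on $D_2$ and $t=\Phi(F)$. The accumulation point following interval $\I$ is tight if and only if $\Sigma_{\II}(t)=\infty$. The one following interval $\III$ is tight if and only if $\Sigma_{\IV}(t)=\infty$.
\end{Proposition}

\begin{proof}
Consider the first point, so $p=\gamma$ and $q=\delta$. Fix $0<j<k$. For $m\geqslant k$ put $B=m-j+1$, $W=-m-j+1$, and
\[
 \Gamma_m=\gamma_{m-j+1}\wedge\cdots\wedge\gamma_m,\qquad
 \Delta_m=\delta_{-m}\wedge\cdots\wedge\delta_{-m+k-j-1}.
\]
Identify $\bigwedge^k\BR^k$ with $\BR$. Lemma \ref{lem:minors} gives $T_j(B,W)=\Gamma_m\wedge\Delta_m$ and
\[
 T_j(B,0)=\Gamma_m\wedge\delta_{j-1}\wedge\cdots\wedge\delta_{k-2},\qquad
 T_j(0,W)=\gamma_0\wedge\cdots\wedge\gamma_{j-1}\wedge\Delta_m.
\]

We claim that $T_j(B,0)/\|\Gamma_m\|$ stays between two positive constants. The upper bound is clear. If the lower bound fails, then a subsequence of $\Gamma_m/\|\Gamma_m\|$ has a limit $L\neq0$ for which
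\[
 g(y_1,\ldots,y_{k-j})=L\wedge y_1\wedge\cdots\wedge y_{k-j}
\]
vanishes at $(\delta_{j-1},\ldots,\delta_{k-2})$. Deleting this string from $F$ leaves a gap, where every nearby string can be inserted by Remark \ref{rmk:strings}. So $g\geqslant0$ near its zero. A linear form which is non-negative near one of its zeros vanishes identically. Applying this to one variable at a time gives $g=0$, contradicting $L\neq0$. This proves the claim, and the same argument applies to $T_j(0,W)/\|\Delta_m\|$.

By \eqref{equ:DJ},
\[
 1+Y_j(b,v)=\frac{T_j(b,v)T_j(b+1,v+1)}{T_j(b,v+1)T_j(b+1,v)}.
\]
The product over a rectangle telescopes:
\[
 \prod_{0\leqslant b<B}\ \prod_{W\leqslant v<0}\big(1+Y_j(b,v)\big)=\frac{T_j(B,0)\,T_j(0,W)}{T_j(0,0)\,T_j(B,W)}.
\]
By the claim, the right side is within constant factors of $1/\sigma_j(m)$. Since $Y_j>0$, it follows that $\inf_m\sigma_j(m)>0$ if and only if $\sum_{b\geqslant0,\,v<0}Y_j(b,v)<\infty$. Now use Proposition \ref{pro:tight}.

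At the second point, the numerator of $\sigma_{k-j}(m)$ is $T_j(-m,m-k+2)$. The same proof applies, with the product taken over $-m\leqslant b<0$ and $0\leqslant v<m-k+2$.
\end{proof}

\section{Filling an accumulation point which is not tight}
\label{sec:fill}

\begin{Construction}[The new interval]\label{con:fill}
Let $\xi$ be an accumulation point of a frieze which is not tight. The letters $X$ and $Z$ will denote strings of length $2k$. We use the following fact.
\begin{itemize}
\item[$(*)$] If a string of length $2k$ can be inserted at some place of a configuration, then so can a string $XEZ$ in which $E$ is a frame.
\end{itemize}
Indeed, the middle of the given string is a gap. By Lemma \ref{lem:insert} we can insert $2k$ more vectors there, and then a frame in the middle of the resulting $4k$ vectors.

Call a finite path $P$ {\em extendable} if some $XPZ$ can be inserted at $\xi$. By Proposition \ref{pro:tight} and $(*)$, there is an extendable frame $P_0$.

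Say that a frame $E$ {\em fits before} an extendable path $P$ if some $XEPZ$ can be inserted at $\xi$. Such a frame exists, by $(*)$ applied to the string preceding $P$. If $E$ fits before $P$, then Lemma \ref{lem:join}, applied to the gap between them, gives an extendable path which begins with $E$ and ends with $P$. The mirror images of these statements concern frames which {\em fit after} $P$.

Enumerate all frames as $E_1,E_2,\ldots$. To get $P_s$ from $P_{s-1}$, first extend to the left as just described, using $E_s$ if it fits and any fitting frame otherwise. Then extend to the right by the same rule. The union of the $P_s$ is a bi-infinite path $\beta$.
\end{Construction}

\begin{Proposition}\label{pro:fill}
The path $\beta$ can be inserted at $\xi$, and the accumulation points at its two ends are then tight.
\end{Proposition}

\begin{proof}
Each finite part of $\beta$ can be inserted, so $\beta$ can be inserted.

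Suppose that the accumulation point before $\beta$ is not tight. By Proposition \ref{pro:tight} and $(*)$, a string $XE_s$ can be inserted there for some $s$. Taking for $Z$ the $2k$ terms of $\beta$ following $P_{s-1}$, we see that $E_s$ fits before $P_{s-1}$. So $E_s$ was used at step $s$ and is part of $\beta$. Its vectors then occur twice in one configuration, which is impossible. The other end is symmetric.
\end{proof}

The following theorem and Lemma \ref{lem:minors} together give Theorem A.

\begin{Theorem}\label{thm:main}
Let $t$ be an $\SL_k$-tiling. There is a tight frieze $F$ on $D_2$, $D_3$, or $D_4$ with $\Phi(F)=t$. For every such $F$ and each $\mathrm{J}\in\{\II,\IV\}$, interval $\mathrm{J}$ is present if and only if $\Sigma_{\mathrm{J}}(t)<\infty$.
\end{Theorem}

\begin{proof}
Let $F_0$ be the frieze on $D_2$ given by Proposition \ref{pro:D2}. Apply Proposition \ref{pro:fill} in turn to each of its accumulation points which is not tight. By the last sentence of Proposition \ref{pro:tight}, an insertion does not affect tightness elsewhere. So the result is a tight frieze, and it gives rise to $t$.

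Now let $F$ be any tight frieze with $\Phi(F)=t$. Its restriction to $\I$ and $\III$ is $F_0$. Let $\xi$ be the accumulation point of $F_0$ following $\I$. If $\II$ is present in $F$, then $K(\xi)$ contains a frame, so $\xi$ is not tight in $F_0$. If $\II$ is absent, then $\xi$ is tight in $F$ and hence in $F_0$. Proposition \ref{pro:series} gives the claim for $\II$, and $\IV$ is handled in the same way.
\end{proof}

\begin{Remark}\label{rmk:exist}
Each of $D_2$, $D_3$, $D_4$ occurs for every $k$.

A bi-infinite path can be inserted at any gap: insert a frame, and extend it alternately to the right and left by Lemma \ref{lem:insert}(iii) and its mirror image. Do this at four equally spaced gaps among $8k$ vectors $(1,s,\ldots,s^{k-1})$, and then delete those vectors. This gives a frieze on $D_4$, whose tiling has both series convergent by Proposition \ref{pro:series}.

Restricting a tight frieze on $D_4$ to two neighbouring intervals gives a frieze on $D_2$ with exactly one tight accumulation point. Its tiling requires $D_3$.

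For $k\geqslant3$, choose each digit in Theorem \ref{thm:digits} with first component $1$ and second component so large that $Y_1\geqslant1$ in the new corner. Then both series diverge. For $k=2$, see Example \ref{exa:fountain}.
\end{Remark}

\section{The case $k=2$: Triangulations with fountains}
\label{sec:two}

In this section $k=2$. {\em Conway--Coxeter counting} from a vertex $\mu$ of a triangulated polygon gives $\mu$ the label $0$ and the vertices joined to it the label $1$. Whenever two corners of a triangle are labelled, the third receives their sum. The label at $\nu$ is written $\fT(\mu,\nu)$.

We use the theorem of Conway and Coxeter \cite{CC} in the following form; see also \cite[lem.\ 2.3]{BHJ}. Counting is a bijection from the triangulations of a finite polygon to the functions from pairs of distinct vertices to $\BZ_{>0}$ which satisfy \eqref{equ:Ptolemy} and equal $1$ on the sides. The triangulation consists of the diagonals with value $1$.

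\begin{Definition}[Complete triangulations]\label{def:complete}
Let $V$ be the vertex set of $D_n$ and let $\Xi$ be a set of accumulation points, called {\em fountains}. A pair of neighbouring vertices is an {\em edge}. Any other pair of points of $V\cup\Xi$ is an {\em arc}.

A {\em complete triangulation} consists of such a set $\Xi$ and a set $\fT$ of pairwise non-crossing arcs with the following property. Each finite subset of $V\cup\Xi$ lies among the corners of a finite polygon whose sides are edges or arcs in $\fT$, and which is triangulated by $\fT$.
\end{Definition}

\begin{Remark}\label{rmk:good}
Consider the sides of larger and larger such polygons near an accumulation point $\xi$. They give vertices $\iota_i$ and $\kappa_i$ converging to $\xi$ from opposite sides. If $\xi\notin\Xi$, then $\{\iota_i,\kappa_i\}\in\fT$, which is the blocking condition of \cite[def.\ 1.8]{BHJ}. If $\xi\in\Xi$, then $\{\iota_i,\xi\}$ and $\{\xi,\kappa_i\}$ are in $\fT$.

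A {\em good} triangulation is a maximal set of non-crossing arcs between vertices which blocks every accumulation point \cite[def.\ 1.9]{BHJ}. By the above and \cite[lem.\ 1.11]{BHJ}, the good triangulations are exactly the complete ones without fountains.

Counting in a complete triangulation can be done in any of the finite polygons. The result is independent of the choice, since two such polygons lie in a third.
\end{Remark}

Cut the circle at an edge. The vectors of a frieze then turn anticlockwise through a total angle less than $\pi$. They are distinct and primitive, so their lengths tend to infinity towards each accumulation point $\xi$. Their rays have a limit from each side of $\xi$, and $K(\xi)\cup\{0\}$ is the closed sector between these limits. So $\xi$ is tight precisely when there is a single {\em limit ray}.

\begin{Proposition}\label{pro:CC}
Counting gives a bijection from the complete triangulations of $D_n$ to the tight $\SL_2$-friezes on $D_n$, by $[\mu\nu]=\fT(\mu,\nu)$. An accumulation point is a fountain if and only if its limit ray is rational.
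\end{Proposition}

\begin{proof}
Let $\fT$ be complete. Let $\langle-,-\rangle$ be the antisymmetric function on $V\cup\Xi$ which equals $\fT(\mu,\nu)$ for $\mu<\nu$. Choose an edge $\rho<\tau$, and put $x_\mu=(\langle\mu,\tau\rangle,\langle\rho,\mu\rangle)$. The Ptolemy relations give $\det(x_\mu,x_\nu)=\langle\mu,\nu\rangle$, so we get a frieze on $D_n$.

The arcs in Remark \ref{rmk:good} join pairs of vectors with determinant $1$, the product of whose lengths tends to infinity. Their angles tend to $0$, so the frieze is tight.

If $\xi\in\Xi$, then $x_\xi$ is the primitive vector on the limit ray. If $\xi\notin\Xi$, then a non-zero lattice point on the limit ray would be a positive integer combination of $x_{\iota_i}$ and $x_{\kappa_i}$ for every $i$. This is impossible, because these vectors become long and nearly parallel. So the frieze determines $\Xi$ and the $x_\xi$. It hence determines $\fT$, as the set of arcs with determinant $1$.

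Conversely, take a tight frieze. Let $\Xi$ consist of the accumulation points with rational limit ray, and insert the primitive vectors $x_\xi$ on these rays. Let $\fT$ be the set of arcs with determinant $1$. By \eqref{equ:Ptolemy}, two pairs of lattice vectors with determinant $1$ cannot interlace. In particular, the arcs in $\fT$ do not cross.

If $\xi\notin\Xi$, then continued fraction convergents give $z,z'\in\BZ^2$ with $\det(z,z')=1$, on opposite sides of the limit ray and arbitrarily close to it in direction. When they are close enough, the path approaching $\xi$ has consecutive terms $y,y'$ with $y$ weakly before $z$, and $y'$ strictly between $z$ and $z'$. Since the pairs cannot interlace, $y=z$. Likewise, $z'$ belongs to the path on the other side of $\xi$. So $\fT$ blocks $\xi$.

If $\xi\in\Xi$, choose $z_0\in\BZ^2$ with $\det(z_0,x_\xi)=1$. The same argument applied to the pair $z_0+Nx_\xi$, $x_\xi$ shows that $z_0+Nx_\xi$ belongs to the path approaching $\xi$ for all large $N$. By symmetry, $\xi$ is joined to vertices arbitrarily close to it on both sides.

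It follows that each finite subset of $V\cup\Xi$ lies in a finite polygon whose sides have determinant $1$. By the theorem of Conway and Coxeter, $\fT$ triangulates this polygon and counting recovers the determinants.
\end{proof}

The next lemma is a two-sided form of the classical description of Hirzebruch--Jung continued fractions by lattice points in a cone.

\begin{Lemma}\label{lem:reduced}
Let $C$ be an open sector of angle less than $\pi$. Suppose that $C$ contains a bi-infinite path whose rays converge to the two boundary rays. Then, up to shifting the numbering, exactly one such path $\beta$ satisfies $\det(\beta_a,\beta_c)>1$ whenever $c\geqslant a+2$.
\end{Lemma}

\begin{proof}
Existence: Start with the given path $\beta$. Say that $(a,c)$ {\em covers} $i$ if $a<i<c$ and $\det(\beta_a,\beta_c)=1$. Then $\beta_i$ is a positive integer combination of $\beta_a$ and $\beta_c$, so both lie in the bounded set $C\cap(\beta_i-C)$. Hence only finitely many pairs cover $i$.

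Since pairs with determinant $1$ do not interlace, those covering $i$ are nested, and the ends of the outermost one are not covered. So the uncovered terms form a bi-infinite path with the same limit rays. It has the required property.

Uniqueness: Let $\beta$ have the property. Call a lattice point of $C$ {\em indecomposable} if it is not a sum of two lattice points of $C$. Each lattice point of $C$ is a non-negative integer combination of two consecutive terms of $\beta$, so each indecomposable point is a term of $\beta$.

Conversely, fix $i$ and let $h$ be the linear form with $h(\beta_i)=h(\beta_{i+1})=1$. We have $\beta_{s-1}+\beta_{s+1}=c_s\beta_s$ with $c_s=\det(\beta_{s-1},\beta_{s+1})\geqslant2$. By induction, $h(\beta_s)$ increases weakly as $s$ moves away from $\{i,i+1\}$. So $h\geqslant1$ on all lattice points of $C$, and $\beta_i$ is indecomposable. Thus $C$ determines the terms of $\beta$.
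\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{pro:CC}, the complete triangulations giving a tiling $t$ correspond to the tight friezes $F$ with $\Phi(F)=t$. These exist and all live on the same disc by Theorem \ref{thm:main}. They agree on $\I$ and $\III$ by Proposition \ref{pro:D2}.

If $\II$ or $\IV$ is present, then the possible choices on it are exactly the paths which lie in the open sector between the adjacent limit rays of $\gamma$ and $\delta$ and converge to its boundary rays. By Lemma \ref{lem:reduced}, exactly one choice, up to a shift, has no arc with both ends in the interval. This proves the bijection.

The numbers $t(b,0),t(b,1)$ are the coordinates of $\gamma_b$ in a fixed basis of $\BZ^2$, and similarly $t(0,v),t(1,v)$ are coordinates of $\delta_v$. So the numbers \eqref{equ:limits} are the slopes of the limit rays at the ends of $\I$ and $\III$. Every accumulation point is such an end. By Proposition \ref{pro:CC}, a complete triangulation giving $t$ has no fountains if and only if all four numbers are irrational. Now use Remark \ref{rmk:good}.
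\end{proof}

\begin{Example}\label{exa:fountain}
Let $\xi$ and $\xi'$ be the accumulation points of $D_2$ following $\I$ and $\III$. Join $\xi$ to $\xi'$. Join $\xi$ to $b^{\I}$ for $b\geqslant0$ and to $v^{\III}$ for $v\leqslant0$. Join $\xi'$ to $b^{\I}$ for $b\leqslant0$ and to $v^{\III}$ for $v\geqslant0$. This is a complete triangulation $\fT$, and the Ptolemy relation
\[
 \fT(b^{\I},v^{\III})=\fT(b^{\I},\xi)\fT(\xi',v^{\III})+\fT(b^{\I},\xi')\fT(\xi,v^{\III})
\]
shows that it gives the tiling \eqref{equ:example}. Here $t(b,1)/t(b,0)\to2$ as $b\to\infty$, so no good triangulation gives $t$.

This can also be seen directly. We have $t(b-1,0)+t(b+1,0)=2t(b,0)$ for $b\geqslant1$. By \cite[lem.\ 2.3(v),(vi)]{BHJ}, a good triangulation giving $t$ would have exactly one arc at each such $b^{\I}$. Take a blocking arc $\{b^{\I},\kappa\}$ at the accumulation point following $\I$, with $b\geqslant1$. The triangle on the side facing that point must have third corner $(b+1)^{\I}$. By induction, the only arc at every later vertex of $\I$ ends at $\kappa$, contradicting blocking.

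In terms of \cite[constr.\ 7.3]{BHJ} and its variants, the defects are eventually $1$, so the added arcs stop advancing along the new interval.
\end{Example}

\section{The case $k=3$: A tiling which needs more than weak separation}
\label{sec:three}

Two $k$-sets $S,S'$ of vertices are {\em weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in S\setminus S'$ and $b,d\in S'\setminus S$. For $k=2$ this means that they do not cross.

It is known that one finite $\SL_3$-frieze on six vertices does not come from setting a cluster equal to $1$; see \cite{MGOT}. We show that the obstruction survives when these six vertices are consecutive in a larger frieze.

\begin{Proposition}\label{pro:hexagon}
There is an $\SL_3$-tiling $t$ such that no frieze $F$ with $\Phi(F)=t$ has $[S]=1$ for all $S$ in a maximal weakly separated collection. This remains true if further vectors from $\BZ^3$ are inserted at accumulation points.
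\end{Proposition}

\begin{proof}
The vectors
\begin{align*}
 x_1&=(0,0,1),&x_2&=(0,-1,2),&x_3&=(1,-2,2),\\
 x_4&=(2,-2,1),&x_5&=(2,-1,0),&x_6&=(1,0,0)
\end{align*}
are the corners of an affinely regular hexagon. They form a configuration and a path. Insert six auxiliary vectors between $x_6$ and $x_1$. As in Remark \ref{rmk:exist}, extend $x_1,\ldots,x_6$ to a bi-infinite path $\gamma$, insert a bi-infinite path $\delta$ in the middle of the auxiliary vectors, and then delete those. Let $t$ be the resulting tiling.

By Proposition \ref{pro:D2}, any configuration as in the statement has $x_1,\ldots,x_6$ at consecutive vertices $1,\ldots,6$, up to $\SL_3(\BZ)$. Cut just before $1$. Since $[124]=2$, it suffices to show that each $S$ with $[S]=1$ is weakly separated from $\{1,2,4\}$. A triple $S$ which is not weakly separated from it contains $3$, omits $4$, and omits $1$ or $2$. We show that then $[S]\geqslant2$.

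Inside the hexagon, $[135]=3$ and $[136]=[235]=[236]=[356]=2$.

A vector $y$ outside the hexagon has coordinates $y_1=[12y]$, $y_2=[16y]$, $y_3=[56y]$, which are positive integers. Hence
\begin{align*}
 [13y]&=2y_1+y_2,&[23y]&=2y_1+2y_2+y_3,\\
 [35y]&=2y_1+4y_2+3y_3,&[36y]&=2y_2+2y_3
\end{align*}
are at least $3$.

Finally, let $y$ precede $z$, both outside the hexagon, and put $w=y\times z$. Then $w_1=[6yz]>0$ and $w_3=[1yz]>0$, so $w\cdot y=0$ forces $w_2<0$. Therefore $[3yz]=w_1-2w_2+2w_3\geqslant5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} I. Assem, C. Reutenauer, and D. Smith, {\em Friezes}, Adv. Math. {\bf 225} (2010), 3134--3165.

\bibitem{BFGST} K. Baur, E. Faber, S. Gratz, K. Serhiyenko, and G. Todorov, {\em Friezes satisfying higher $\SL_k$-determinants}, Algebra Number Theory {\bf 15} (2021), 29--68.

\bibitem{BR} F. Bergeron and C. Reutenauer, {\em $\SL_k$-tilings of the plane}, Illinois J. Math. {\bf 54} (2010), 263--300.

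\bibitem{BHJ} C. Bessenrodt, T. Holm, and P. J\o rgensen, {\em All $\SL_2$-tilings come from infinite triangulations}, Adv. Math. {\bf 315} (2017), 194--245. Cited from arXiv:1603.09103.

\bibitem{CF} \.{I}. \c{C}anak\c{c}\i{} and A. Felikson, {\em Infinite rank surface cluster algebras}, arXiv:1704.01826.

\bibitem{CC} J. H. Conway and H. S. M. Coxeter, {\em Triangulated polygons and frieze patterns}, Math. Gaz. {\bf 57} (1973), 87--94 and 175--183.

\bibitem{Cu} M. Cuntz, {\em Grassmannians over rings and subpolygons}, arXiv:2207.09359.

\bibitem{HJ} T. Holm and P. J\o rgensen, {\em $\SL_2$-tilings and triangulations of the strip}, J. Combin. Theory Ser. A {\bf 120} (2013), 1817--1834.

\bibitem{KSSZ} O. Karpenkov, I. Short, M. van Son, and A. Zabolotskii, {\em Classifying integer tilings and hypertilings}, arXiv:2601.21445.

\bibitem{MGOT} S. Morier-Genoud, V. Ovsienko, and S. Tabachnikov, {\em $2$-frieze patterns and the cluster structure of the space of polygons}, Ann. Inst. Fourier {\bf 62} (2012), 937--987.

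\bibitem{PS} Z. Peterson and K. Serhiyenko, {\em $\SL_k$-tilings and paths in $\BZ^k$}, arXiv:2504.01693.

\bibitem{Sc} J. S. Scott, {\em Grassmannians and cluster algebras}, Proc. London Math. Soc. (3) {\bf 92} (2006), 345--380.

\bibitem{Sh} I. Short, {\em Classifying $\SL_2$-tilings}, Trans. Amer. Math. Soc. {\bf 376} (2023), 1--38.

\bibitem{Sm} D. Smith, {\em Infinite friezes and triangulations of the strip}, arXiv:1512.05842.

\end{thebibliography}

\end{document}
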